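\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rem}{\noindent {\it Remark. }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[On prime spectra of algebras of smooth functions]
{On homeomorphisms of prime spectra of algebras of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much of a connected manifold is remembered by the
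Zariski topological space of its algebra of smooth functions. This space
determines a non-compact manifold up to diffeomorphism. Two compact manifolds
have homeomorphic spaces if and only if they become diffeomorphic after a point
is removed. Thus the Zariski topology distinguishes all exotic copies of
$\RR^4$, but not Milnor's exotic spheres. For compact manifolds of dimension at
least five we also show that the spectrum of the algebra of $C^r$-functions,
with $r$ finite, remembers only the topological type, while the spectrum of the
algebra of analytic functions remembers the analytic structure.
\end{abstract}

\maketitle

Our manifolds are Hausdorff, second-countable, of constant dimension and,
unless a boundary is mentioned, without boundary. Functions are real-valued.
A hypersurface is an embedded smooth submanifold of codimension one, and a ball
in a manifold is a smoothly embedded closed ball of full dimension.

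For a commutative ring $A$ we write $\Spec A$ for the set of its prime ideals
with the Zariski topology, and $V(I)$ for the closed set of primes containing
$I$. We regard $\Spec A$ as a topological space only, with no structure sheaf.

Answering a question of Weinstein, Mr\v{c}un \cite{Mrcun} and Grabowski
\cite{Grabowski} proved that the algebra $C^\infty(M)$ determines the smooth
manifold $M$, even without any countability assumption. In algebraic geometry
one can go much further and discard the functions altogether: a normal
projective variety of dimension at least four, over a field of characteristic
zero, is determined by its Zariski topological space \cite{Kollar,KLOS}. The
purpose of this paper is to settle the corresponding problem for smooth
manifolds.

\begin{theorem} \label{theo1}
Let $M$ and $N$ be connected smooth manifolds. The spaces $\Spec C^\infty(M)$
and $\Spec C^\infty(N)$ are homeomorphic if and only if either
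\begin{enumerate}
\item [(i)] $M$ and $N$ are non-compact and diffeomorphic, or
\item [(ii)] $M$ and $N$ are compact, and they become diffeomorphic when one
point is removed from each.
\end{enumerate}
\end{theorem}

For instance, the uncountably many exotic copies of $\RR^4$ have pairwise
non-homeomorphic spectra. On the other hand, an exotic $7$-sphere has the same
spectrum as $S^7$, although the two algebras are not isomorphic.

The answer changes with the differentiability class, in both directions.

\begin{theorem} \label{theo2}
Let $M$ and $N$ be compact smooth manifolds, $\dim M\neq 4$, and let
$1\leq r<\infty$. The spaces $\Spec C^r(M)$ and $\Spec C^r(N)$ are homeomorphic
if and only if $M$ and $N$ are homeomorphic.
\end{theorem}

\begin{theorem} \label{theo3}
Let $M$ and $N$ be compact real analytic manifolds, $\dim M\geq 4$. Every
homeomorphism $\Spec C^\omega(M)\ra\Spec C^\omega(N)$ is induced by a unique
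analytic diffeomorphism $M\ra N$.
\end{theorem}

The recovery of the topology of $M$ from maximal ideals goes back to Gelfand
and Kolmogoroff \cite{GK}. To recover the smooth structure one normally uses
the algebra operations, or at least the multiplication \cite{MS,AFM}. The
topological reconstruction theorems of \cite{Kollar,KLOS,CO} concern schemes of
finite type, whereas $\Spec C^\infty(M)$ is neither Noetherian nor
finite-dimensional. For semialgebraic functions, the insensitivity of the
spectrum to a finite differentiability class is known from \cite{BFG}.

We shall prove Theorem \ref{theo1} in four steps. First, the topology of the
spectrum of a regular local ring recognizes its regular parameters; the proof
is a local variant of Koll\'ar's linkage of divisors \cite{Kollar}. Next we pass
from formal power series to smooth functions, and show that a homeomorphism of
spectra takes hypersurfaces to hypersurfaces. A homeomorphism of manifolds with
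this property need not be differentiable (for surfaces see \cite{LW}). However,
the classical cross-ratio of tangent planes and a category argument confine its
singularities to a totally disconnected set. Finally, Mazur's infinite
cancellation \cite{Mazur} removes the effect of these singularities on a
non-compact manifold. On a compact manifold the same cancellation, carried out
inside a thin horn, produces homeomorphisms of spectra that come from no
diffeomorphism.

We start with commutative algebra, for which we refer to \cite{Matsumura}. Let
$R$ be an excellent local domain. Its normalization $\bar R$ is finite over
$R$, and by the dimension formula a prime in a finite extension domain of $R$
has the same height as its contraction. Call a height one prime $\pp$ of $R$,
and the primes of $\bar R$ over it, {\em bad} if $R_\pp$ is not normal. There
are finitely many bad primes, and over any other height one prime of $R$ there
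lies exactly one prime of $\bar R$. Suppose that a non-zero $h\in\bar R$ lies
in no bad prime, and that the height one primes containing $h$ contract to the
radicals of principal ideals $(g_1),\dots,(g_k)$ of $R$. Comparing divisors, we
get
\begin{equation} \label{eq1}
h^a=u\,g_1^{b_1}\cdots g_k^{b_k}
\end{equation}
with $a,b_i\geq 1$ and a unit $u$ of $\bar R$.

\begin{lemma} \label{lem4}
Let $(R,\mm)$ be an excellent local domain of dimension at least three which
contains $\QQ$. If every height one prime of $R$ is the radical of a principal
ideal, then $R$ has no bad primes.
\end{lemma}

\begin{proof}
Suppose that $\pp$ is bad. Let $F$ be the fraction field of $R/\pp$, and let
$\ia$ be the intersection of the primes of $\bar R$ over $\pp$. Choose
$e\in\ia$ outside the other bad primes of $\bar R$. If $h\in\bar R$ lies in no
prime over $\pp$, then $h+\lambda e^2$ lies in no bad prime for almost all
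$\lambda\in\QQ$. By \eqref{eq1} we thus have $h^a\equiv ug$ modulo $\ia^2$,
with $a\geq1$, $u\in\bar R^\times$ and $g\in R-\pp$.

We claim that there are a normal domain $\Omega$, finite over its subring
$R/\pp$, an $R$-algebra homomorphism $\beta\!:\bar R\ra\Omega$, and a non-zero
$R$-linear map $\delta\!:\bar R\ra\Omega$ with $\delta(R)=0$, such that
$\beta(h)$ divides $\delta(h)$ for every $h$ as above.

If $\bar R_\pp/\ia\bar R_\pp\neq F$, there are two different $R$-algebra
homomorphisms $\alpha,\beta$ from $\bar R$ to a finite extension field of $F$.
Let $\Omega$ be the integral closure of $R/\pp$ in this field, and put
$\delta=\alpha-\beta$. Since $(\alpha(h)/\beta(h))^a=\alpha(u)/\beta(u)$ lies
in $\Omega$, so does $\alpha(h)/\beta(h)$, as required.

Otherwise $\bar R_\pp$ is a discrete valuation ring with residue field $F$. Its
maximal ideal $\nn$ satisfies $\pp\subset\nn^2$, or else Nakayama's lemma would
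give $R_\pp=\bar R_\pp$. Hence $\bar R_\pp/\nn^2$ is isomorphic, as an
$R$-algebra, to $F[\eps]/(\eps^2)$. Write the image of $h$ as
$\beta(h)+\delta(h)\eps$. Let $\Omega$ be the normalization of $R/\pp$, and
rescale $\eps$ so that $\delta(\bar R)\subset\Omega$. Then
$a\,\delta(h)/\beta(h)=\delta(u)/\beta(u)\in\Omega$. This proves the claim.

Now take $h\in\mm\bar R$ with $\delta(h)\neq0$. As $\dim R/\pp\geq2$, we can
choose $c\in\mm-\pp$ outside the finitely many height one primes of $\Omega$
which contain $\delta(h)$. For almost all $\lambda\in\QQ$, the element
$h+\lambda c$ lies in no prime over $\pp$, and $\beta(h)+\lambda c$ lies in none
of these height one primes. But $\beta(h)+\lambda c$ is a non-zero non-unit
which divides $\delta(h+\lambda c)=\delta(h)$. This contradicts Krull's
principal ideal theorem.
\end{proof}

A {\em regular parameter} of a regular local ring $(O,\mm)$ is an element of
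$\mm-\mm^2$.

\begin{lemma} \label{lem5}
Let $(O,\mm)$ and $(O',\mm')$ be excellent regular local rings containing
$\RR$, with $\dim O=n\geq4$, and let $\varphi\!:\Spec O\ra\Spec O'$ be a
homeomorphism. For every regular parameter $f$ of $O$, the prime $\varphi((f))$
is generated by a regular parameter $f'$. If $k<n$, then regular parameters
$f_1,\dots,f_k$ are linearly independent in $\mm/\mm^2$ if and only if
$f'_1,\dots,f'_k$ are linearly independent in $\mm'/\mm'^2$.
\end{lemma}

\begin{proof}
The map $\varphi$ preserves heights. Both rings are factorial, so $\varphi$
also preserves the class of closed sets of the form $V(g)$. Let $x_1,\dots,x_n$
be a regular system of parameters of $O$, and let $x'_i$ generate
$\varphi((x_i))$. By symmetry it is enough to show that
\[ x'_1\notin(x'_2,\dots,x'_{n-1})+\mm'^2\;. \]
Put $S=V(x_1)$, $E=V(x_1,x_n)$ and $Y=V(x_2,\dots,x_{n-1})$. Denote the images
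of these irreducible sets by $S'$, $E'$ and $Y'$.

Every height one prime of $O/(x_1)$ is principal. Hence every height one prime
of $O'/(x'_1)$ is the radical of a principal ideal. By Lemma \ref{lem4} and
Serre's criterion, the ring $O'/(x'_1)$ is normal.

Let $D\subset Y$ be an irreducible curve other than $Y\cap S$. It is cut out on
$Y$ by one equation. As $O/(x_1,\dots,x_{n-1})$ is a discrete valuation ring,
we can take this equation of the form $g=ux_n^b+x_1w$, with $u$ a unit and
$b\geq1$. Then $V(g)\cap Y=D$ and $V(g)\cap S=E$. Therefore, for every
irreducible curve $D'\subset Y'$ other than $Y'\cap S'$, there is
$g_{D'}\in O'$ with
\[ V(g_{D'})\cap Y'=D'\;,\qquad V(g_{D'})\cap S'=E'=V(x'_1,x'_n)\;. \]
In the normal ring $O'/(x'_1)$, some power of $g_{D'}$ is thus a unit times a
power of $x'_n$.

Let $R$ be the two-dimensional quotient domain of $O'$ with spectrum $Y'$, and
put $T=\bar R/(x'_1)$. This semilocal ring has no embedded primes, and $x'_n$
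is not a zero divisor in it. Any non-zero-divisor $h$ of $T$ has a lift to
$\bar R$ which lies in no bad prime: add a general rational multiple of $x'_1$
to an arbitrary lift. Applying \eqref{eq1} with the elements $g_{D'}$, we find
that
\[ h^aT=(x'_n)^bT\qquad\text{for some } a\geq1,\ b\geq0\;. \]
Let $h_1,h_2\in T$, with $h_2$ not a zero divisor. For all but finitely many
$\lambda\in\RR$ the element $h_1+\lambda h_2$ is not a zero divisor, so one
pair $(a,b)$ serves for infinitely many $\lambda$. By the Vandermonde
determinant, $(h_1,h_2)^a=(x'_n)^bT$. The ideal $(h_1,h_2)$ is therefore
invertible, hence principal. By induction, every ideal of $T$ containing $x'_n$
is principal.

Thus a maximal ideal $\nn$ of $\bar R$ is generated by $x'_1$ and one more
element. Since $\nn$ has height two, $x'_1\notin\nn^2$. The ideal
$(x'_2,\dots,x'_{n-1})+\mm'^2$ maps into $\nn^2$, which finishes the proof.
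\end{proof}

We turn to smooth functions. For $x\in M$ let $\mm_x$ be the ideal of functions
vanishing at $x$, and $\mm_x^\infty$ the ideal of functions flat at $x$. By
Borel's theorem, $C^\infty(M)/\mm_x^\infty$ is the ring of formal power series.
For $Z\subset M$ let $I(Z)$ be the ideal of functions vanishing on $Z$. Note
that $V(I(Z))$ is the closure of $\{\mm_x\,|\,x\in Z\}$. We write $O(r^\infty)$
for a quantity which is $O(r^k)$ for every $k$.

\begin{lemma} \label{lem6}
Let $\Phi\!:\Spec C^\infty(M)\ra\Spec C^\infty(N)$ be a homeomorphism. There is
a homeomorphism $\tau\!:M\ra N$ such that, for all $x\in M$ and $Z\subset M$,
\[ \Phi(\mm_x)=\mm_{\tau(x)}\;,\qquad
   \Phi(\mm_x^\infty)=\mm_{\tau(x)}^\infty\;,\qquad
   \Phi(V(I(Z)))=V(I(\tau(Z)))\;. \]
\end{lemma}

\begin{proof}
The closed sets with quasi-compact complement are those of the form
$V(f_1,\dots,f_k)$. Each $\mm_x$ is finitely generated. Conversely, if
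$V(f_1,\dots,f_k)$ is a single point, then $\sum f_i^2$ is not invertible, so
this point is some $\mm_x$ (compare \cite{Grabowski}). Since the Zariski
topology induces the usual topology on $M$, we obtain $\tau$, together with the
first and the third equality.

For the second we show that $\mm_x^\infty$ is the smallest prime
$\pp\subset\mm_x$ for which the space $V(\pp)$ is Noetherian. Take any such
$\pp$. There are $e_1,\dots,e_k\in\mm_x^\infty$ with
$V(\pp+\mm_x^\infty)=V(\pp+(e_1,\dots,e_k))$. By
\cite[Lemme V.2.4]{Tougeron}, any countable subset of $\mm_x^\infty$ is
contained in $e\,\mm_x^\infty$ for some $e\in\mm_x^\infty$. So for every $j$ we
can write each $e_i$ as a product of $j$ flat functions, and then choose one
flat $e$ dividing all these factors. Every power of $e$ now divides every
$e_i$. For some $j$ we have
$e^j\in\pp+(e_1,\dots,e_k)\subset\pp+(e^{j+1})$, that is, $e^j(1-ae)\in\pp$ for
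some $a$. As $1-ae\notin\mm_x$, we get $e\in\pp$. Hence all the $e_i$ lie in
$\pp$, and $\mm_x^\infty\subset\pp$.
\end{proof}

Until the end of Lemma \ref{lem10} we fix $\Phi$ and $\tau$, and assume that
$n=\dim M\geq4$. Our next goal is to show that $\tau$ preserves hypersurfaces.
A germ of a hypersurface at $x$ extends to a compact hypersurface $S$ which is
the regular zero set of a function $f$. Put $X=\tau(S)$ and $y=\tau(x)$. Since
$I(S)=(f)$, the ideal $I(X)$ is the radical of a finitely generated ideal $J$.
Apply Lemma \ref{lem5} to the restriction
$V(\mm_x^\infty)\ra V(\mm_y^\infty)$ of $\Phi$. It shows that the ideal of
Taylor series of $J$ at $y$ has a radical generated by a regular parameter.
This alone does not make $X$ smooth, as one sees from an equation $t^3=e(b)$
with $e$ flat. The next two lemmas exclude such behaviour.

Choose coordinates $(b,t)\in\RR^{n-1}\times\RR$ centred at $y$, such that the
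Taylor series of $t$ is this regular parameter. Some element of $J$ has Taylor
series $t^m$. By Malgrange's preparation and division theorems \cite{Tougeron},
$J$ is generated near $y$ by finitely many polynomials $P_i(b,t)$ in $t$, of
degree at most $m$ and with smooth coefficients, where $P_1$ is monic of degree
$m$ and has Taylor series $t^m$. The complex roots of $P_1(b,\cdot)$ are
$O(|b|^\infty)$.

For complex $\zeta$ put $\rho(b,\zeta)=\max_i|P_i(b,\zeta)|$, and for a smooth
function $g$ put
\[ g^{[j]}(b,\zeta)=\sum_{a<j}\frac{(\sqrt{-1}\,\im\zeta)^a}{a!}\,
   \partial_t^ag(b,\re\zeta)\;. \]
Consider the Sylvester matrix with $2m$ rows, whose columns are the coefficient
vectors of the polynomials $t^aP_i$, $0\leq a<m$. Let $W_k(b)$ be the vector of
its minors of order $2m-k$. Over any field, the columns span the multiples of
$\gcd(P_i)$ of degree less than $2m$. Hence $W_k\neq0$ if and only if
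$\gcd(P_i)$ has degree at most $k$.

\begin{lemma} \label{lem7}
There are positive integers $\mu,l$ and constants $C,c>0$ such that the
following holds in a neighbourhood of $y$.

(i) Put $j=\mu(m+1)$. If $g\in I(X)$ is supported in this neighbourhood and
$|\im\zeta|\leq1$, then
\[ |g^{[j]}(b,\zeta)|\leq
   C\|g\|_{C^l}\bigl(\rho(b,\zeta)^{1/\mu}+|\im\zeta|^{m+1}\bigr)\;. \]
For real $t$ we have $\dist((b,t),X)^{l\mu}\leq C\rho(b,t)$.

(ii) Two points $(b,t)$ and $(b',t')$ of $X$ at distance $\delta$, with
$|b-b'|\leq|t-t'|$, are joined in $X$ by a path of diameter at most $\delta^c$.

(iii) Let $1\leq k\leq m$ and $\eps\leq1$. If $\rho(b,\zeta)\leq\eps$, and
$|\partial_t^aP_i(b,\eta)|\leq\eps$ for all $i$ and all $a<k$, then
$|W_k(b)|\,|\zeta-\eta|^k\leq C\eps$.
\end{lemma}

\begin{proof}
(i) The functions in $I(X)$ supported in a fixed small compact neighbourhood of
$y$ form a Fr\'echet space. For some $\mu$, those with $g^\mu\in J$ form a
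non-meagre subset. The operation $g\mapsto g^{[j]}$ is multiplicative up to
$O(|\im\zeta|^j)$, and $P_i^{[j]}=P_i$. So for each $g$ in this subset,
$|g^{[j]}|$ is bounded by a multiple of $(\rho+|\im\zeta|^j)^{1/\mu}$. The
Banach--Steinhaus theorem gives the first inequality. For the second, apply the
first to a bump function centred at $(b,t)$, of radius $\dist((b,t),X)$.

(ii) Take a chart centred at $x$ in which $S$ is a hyperplane. If the assertion
fails, there are pairs $y_\nu=\tau(x_\nu)$ and $y'_\nu=\tau(x'_\nu)$ of the
stated kind, at distance $\delta_\nu>0$ and tending to $y$, with
$|x'_\nu|\leq|x_\nu|$, and there are points $x''_\nu$ on the segments
$[x_\nu,x'_\nu]$ whose images satisfy
$|y''_\nu-y_\nu|\geq\delta_\nu^{1/\nu}/2$. As $t=O(|b|^\infty)$ on $X$, we have
$\delta_\nu=O(|y_\nu|^\infty)$. Put
$r_\nu=\min(|y''_\nu-y_\nu|,|y_\nu|)/4$. Then $\delta_\nu=r_\nu^{\omega_\nu^2}$
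with $\omega_\nu\ra\infty$. Passing to a subsequence, we may assume that the
balls $B(x_\nu,|x_\nu|/2)$ are disjoint and contain no $x'_{\nu'}$ with
$\nu'\neq\nu$, and that the balls $B(y_\nu,r_\nu)$ are disjoint and contain no
$y''_{\nu'}$. Let $Z$, $Z'$ and $Z''$ be the sets of the points $x_\nu$,
$x'_\nu$ and $x''_\nu$.

Take $h\in I(Z'')\cap\mm_x^\infty$, so that
$h(x_\nu)=|x_\nu-x'_\nu|\,O(|x_\nu|^\infty)$. Let $\ell_\nu$ be the affine
function of least slope with $\ell_\nu(x_\nu)=1$ and $\ell_\nu(x'_\nu)=0$. Let
$\chi_\nu$ be a standard bump function, rescaled to $B(x_\nu,|x_\nu|/2)$ and
equal to $1$ at the centre. Then $\sum h(x_\nu)\ell_\nu\chi_\nu$ is smooth,
vanishes on $Z'$ and agrees with $h$ on $Z$. Thus $h\in I(Z)+I(Z')$, and
\[ V(I(Z))\cap V(I(Z'))\subset V(I(Z''))\cup V(\mm_x^\infty)\;. \]
By Lemma \ref{lem6} the corresponding inclusion holds on $N$. So any
$h\in I(\tau(Z''))\cap\mm_y^\infty$ has a power $h^a$ in
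$I(\tau(Z))+I(\tau(Z'))$, which implies $h(y_\nu)^a=O(\delta_\nu)$. This is
false for the sum of the bump functions of height $r_\nu^{\omega_\nu}$ on the
balls $B(y_\nu,r_\nu)$.

(iii) We may assume $\zeta\neq\eta$. Both numbers are bounded, since $P_1$ is
monic. To a polynomial of degree less than $2m$ assign its first $k$ Taylor
coefficients at $\eta$, its value at $\zeta$, and its coefficients of degree
greater than $k$. This is a bounded linear map $\Lambda$ with determinant
$\pm(\zeta-\eta)^k$. The product of $\Lambda$ with the Sylvester matrix has
$k+1$ rows of size $O(\eps)$, so its minors of order $2m-k$ are $O(\eps)$. By
Jacobi's formula all the minors of $\Lambda^{-1}$ are $O(|\zeta-\eta|^{-k})$.
Now use the Cauchy--Binet formula.
\end{proof}

We shall approximate $X$ by graphs of polynomials on smaller and smaller
scales. Fix an integer $p$ greater than $(m+2)l$, $(m+2)/c$ and $l\mu$. The
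centres $b$ below stay in a small closed ball about $0$, chosen so that Lemma
\ref{lem7} applies near all the roots of $P_1$ over it. Let $1\leq k\leq m$ and
$\kappa\in\{\frac12,\frac32,\dots\}$, and put $q=\kappa+mp$. Given $0<s<1$ and
a real polynomial $\Psi$ on $\RR^{n-1}$, we say that $(b,s,\Psi)$ has
{\em type} $(k,\kappa)$ if $\deg\Psi\leq2q$ and, on the closed ball $B(b,s)$,
\[ \max|W_k|\geq s^\kappa\;,\qquad
   |\partial_t^aP_i(\cdot,\Psi(\cdot))|\leq s^q
   \quad\text{for all } i \text{ and all } a<k\;. \]
Note that $\Psi$ is then uniformly bounded on $B(b,s)$, because $P_1$ is monic.

\begin{lemma} \label{lem8}
For every $(k,\kappa)$ there are $s_*>0$ and $\kappa_*$ with the following
property. If $(b,s,\Psi)$ has type $(k,\kappa)$, $s<s_*$ and $|b'-b|\leq s$,
then there is a polynomial $\Psi'$ such that $|\Psi'-\Psi|\leq s^{p-1}$ on
$B(b',s^2)$, and $(b',s^2,\Psi')$ has either type $(k,\kappa)$ or a type
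$(d,\kappa')$ with $d<k$ and $\kappa'\leq\kappa_*$.
\end{lemma}

\begin{proof}
Suppose not. For each $\nu$ choose a counterexample
$(b_\nu,s_\nu,\Psi_\nu,b'_\nu)$ for $s_*=1/\nu$ and $\kappa_*=\nu$. Fix a free
ultrafilter, along which all limits and inequalities for sequences will be
understood. Let $\KK$ be the ring of complex sequences bounded by a power of
$1/s_\nu$, modulo those which are $O(s_\nu^\infty)$. This is the complex form
of Robinson's field \cite{Luxemburg}. It is algebraically closed, complete for
the valuation $v(a)=\lim\log|a_\nu|/\log s_\nu$, and its residue field has
characteristic zero. We write $s$ for the class of $(s_\nu)$.

Let $T=\KK\langle z_1,\dots,z_{n-1}\rangle$ be the Tate algebra, which is
factorial \cite{BGR}. Extend $v$ to $T$, and to vectors over $T$, as the
minimum over the coefficients. Complex conjugation acts on $T$ and preserves
$v$. A smooth function $h(b)$ defines an element
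\[ \sum_\alpha\frac{\partial^\alpha h(b_\nu)}{\alpha!}\,s^{|\alpha|}z^\alpha \]
of $T$, denoted again by $h$. Its value at a bounded real sequence $(z_\nu)$ is
the class of $h(b_\nu+s_\nu z_\nu)$. Likewise the polynomials
$\Psi_\nu(b_\nu+s_\nu z)$ define an element $\Psi$ of $T$. We have
$v(W_k)\leq\kappa$.

For finitely many non-zero $h\in T$ there is a point $z_0$ of the open unit
ball of $\RR^{n-1}$ with $v(h(z_0))=v(h)$ for each of them, because this ball
is Zariski dense over the residue field. We call the injective substitution
$z\mapsto z_0+sz$ a {\em zoom}. It turns each of these $h$ into a unit, with
the same valuation $v(h)$ at all points.

Let $G\in T[t]$ be the monic greatest common divisor of the $P_i$ over the
fraction field of $T$, and let $d$ be its degree. Then $d\leq k$ and
$W_d\neq0$. By Lemma \ref{lem7} (i), each point of the graph of $\Psi_\nu$ over
$B(b_\nu,s_\nu)$ is at distance $O(s_\nu^{q/l\mu})$ from $X$, and $q>l\mu$. So
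$W_0$ has a zero in the residue class of every $z_0$. Hence $W_0=0$ and
$d\geq1$. Moreover, if $z$ is a real sequence in the unit ball with
$v(W_k(z))\leq\kappa$, then Lemma \ref{lem7} (iii) gives
\begin{equation} \label{eq2}
v(\zeta-\Psi(z))\geq p\qquad\text{for every root }\zeta\text{ of }G(z,\cdot)\;.
\end{equation}

We claim that $G$ is a power of a linear polynomial. To see this we first split
$P_1$. Let $H\in T[t]$ be monic and not a power of a linear polynomial. After
translating and rescaling $t$, its second coefficient vanishes, and the least
valuation of the lower ones is $0$. After a suitable zoom, $H$ is congruent
modulo $s$ to a polynomial with constant coefficients whose reduction has at
least two distinct roots. By Hensel's lemma $H$ then factors. We use one zoom
for $W_k$, then $m-1$ zooms to factor $P_1$, and a last one for the differences
of its roots. We are now working on balls of radius $s_\nu^{m+2}$, where
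$v(W_k(0))\leq\kappa$ and
\[ P_1=(t-\zeta_1)\cdots(t-\zeta_m)\;,\qquad
   \zeta_a\in T\;,\quad v(\zeta_a)\geq0\;, \]
and where each $\zeta_a-\zeta_{a'}$ is zero or a unit. As conjugation permutes
the roots, each $\im\zeta_a$ is zero or a unit as well.

Suppose that a root $\zeta$ of $G$ is not real, and put $e=v(\im\zeta)$. By
\eqref{eq2} we have $e\geq p$. Write $P_1=QR$, where $Q$ collects the real
roots and $R$ the others. Since $v(t-\zeta_a(z))\leq v(\im\zeta_a)$ for real
$z$ and $t$, the valuation of $R$ at real points is bounded above. For the same
reason $v(Q(0,\zeta(0)))\leq me$. Approximate $Q$ and $R$ in $T[t]$ by
sequences $Q_\nu$ and $R_\nu$ of real polynomials in $(z,t)$, of fixed degree
and with the same degrees in $t$ as $Q$ and $R$. If the approximation is close
enough, then for $|z|\leq1$ and bounded real $t$ we have
$|R_\nu|\geq s_\nu^{L}$, with $L$ independent of the approximation. Therefore
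\[ P_1/R_\nu-Q_\nu=(P_1-Q_\nu R_\nu)/R_\nu \]
can be made smaller than any prescribed power of $s_\nu$, together with its
derivatives of order at most $l+j$. Let $g_\nu$ be the product of $P_1/R_\nu$
with a fixed cut-off function of $(z,t)$, equal to $1$ near the points
$(0,\re\zeta(0))$. This function vanishes on $X$, and its $C^l$-norm in the
variables $(b,t)$ has valuation at least $-(m+2)l$. Lemma \ref{lem7} (i), at
the point $z=0$, $t=\zeta(0)$, gives
\[ me\geq-(m+2)l+(m+1)e\;. \]
Thus $e\leq(m+2)l<p$, a contradiction.

Suppose next that $\zeta_1$ and $\zeta_2$ are distinct real roots of $G$. By
Lemma \ref{lem7} (i), there are points of $X$ at distance $O(s_\nu^\infty)$
from $(0,\zeta_1(0))$ and from $(0,\zeta_2(0))$. By \eqref{eq2} and Lemma
\ref{lem7} (ii), they are joined in $X$ by paths whose diameter has valuation
at least $cp>m+2$. These paths lie over our small balls. Choose $L$ greater
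than all the finite numbers $v(\zeta_a-\zeta_1)$. Applying the intermediate
value theorem to a close polynomial approximation of $t-\zeta_1(z)$, we find
points on the paths with $v(t-\zeta_1(z))=L$. At these points $t\neq\zeta_a(z)$
for every $a$, although $P_1$ vanishes on $X$. This contradiction proves the
claim.

Return to the original variables $z$. We have $G=(t-\theta)^d$, with
$\theta\in T$ real and $v(\theta)\geq0$. By \eqref{eq2}, at a suitable point
$z_0$, we get $v(\theta-\Psi)\geq p$. Put $\kappa'=\kappa$ if $d=k$, and
otherwise choose any $\kappa'\in\{\frac12,\frac32,\dots\}$ with
$\kappa'\geq v(W_d)$. Let $q'=\kappa'+mp$, and let $z'$ be the class of
$(b'_\nu-b_\nu)/s_\nu$. The substitution $z\mapsto z'+sz$ takes us to the balls
$B(b'_\nu,s_\nu^2)$. The truncation of $\theta(z'+sz)$ in degree $2q'$ has an
error of valuation greater than $2q'$. Let $\Psi'_\nu$ be real polynomials
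representing this truncation.

The coefficient of $z^\alpha$ in $W_d(z'+z)$ has valuation at least $|\alpha|$,
and for some $\alpha$ it has valuation at most $\kappa'$. For this $\alpha$ we
have $|\alpha|<\kappa'$, since $\kappa'$ is not an integer. Hence
$v(W_d(z'+sz))<2\kappa'$. It follows that, along the ultrafilter,
$(b'_\nu,s_\nu^2,\Psi'_\nu)$ has type $(d,\kappa')$ and
$|\Psi'_\nu-\Psi_\nu|\leq s_\nu^{p-1}$ on $B(b'_\nu,s_\nu^2)$. This contradicts
the choice of the counterexamples.
\end{proof}

\begin{lemma} \label{lem9}
(i) The map $\tau$ takes hypersurfaces onto hypersurfaces. For each $x\in M$
there is a linear isomorphism $T^*_xM\ra T^*_{\tau(x)}N$ which sends the
conormal line of every hypersurface through $x$ to the conormal line of its
image.

(ii) The map $\tau$ takes every submanifold of codimension two diffeomorphically
onto a submanifold. In particular, its restriction to any embedded smooth curve
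is a smooth immersion.
\end{lemma}

\begin{proof}
(i) We keep the notation above. The greatest common divisor of the Taylor
series of the $P_i$ at $y$ is $t^k$ for some $k\geq1$. So $W_k$ is not flat at
$0$, while $\partial_t^aP_i(b,0)$ is flat for $a<k$. Choose $\kappa$ greater
than the order of $W_k$. Only finitely many types can be reached from
$(k,\kappa)$ by repeated use of Lemma \ref{lem8}. Choose $s_0$ so small that
the lemma applies to all of them, and that $(b,s_0,0)$ has type $(k,\kappa)$
for all $b$ in some ball $B$ about $0$. Put $s_{j+1}=s_j^2$.

By a {\em chain} at $b$ we mean a sequence of polynomials $\Psi_j$, defined for
all large $j$, such that each $(b,s_j,\Psi_j)$ has one of these types and
$|\Psi_{j+1}-\Psi_j|\leq s_j^{p-1}$ on $B(b,s_{j+1})$. By Lemma \ref{lem8}
there is a chain at every $b\in B$, starting at $j=0$. The values $\Psi_j(b)$
converge to a number $\psi(b)$ with $(b,\psi(b))\in X$. Since the gradient of
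$\Psi_{j-1}$ is $O(1/s_{j-1})$ on $B(b,s_{j-1})$, the oscillation of $\Psi_j$
on $B(b,s_j)$ tends to zero.

The number $\psi(b)$ does not depend on the chain. Indeed, given two chains and
an index $j$, take the one of the two types $(k',\kappa')$ with smaller
$\kappa'$, and a point of $B(b,s_j)$ where $|W_{k'}|\geq s_j^{\kappa'}$. By
Lemma \ref{lem7} (iii), the two polynomials differ there by $O(s_j^p)$.

If $b'\in B$ and $|b'-b|\leq s_j$, then Lemma \ref{lem8} continues the
polynomial $\Psi_j$ of a chain at $b$ to a chain at $b'$. Hence
$|\psi(b')-\Psi_j(b')|\leq2s_j^{p-1}$. So on every small ball of radius $r$ in
$B$, the function $\psi$ is within $2r^{(p-1)/2}$ of a polynomial of bounded
degree. By Campanato's criterion \cite{Campanato}, $\psi$ is of class $C^a$ for
every integer $a<(p-1)/2$. Its graph passes through $y$ and lies in the
topological $(n-1)$-manifold $X$, so it agrees with $X$ near $y$ by invariance
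of domain. As $p$ and $y$ were arbitrary, $X$ is a smooth hypersurface. Its
conormal at $y$ is $dt$, since $t=O(|b|^\infty)$ on $X$.

By Lemma \ref{lem5}, applied to pairs and to triples of parameters, the
resulting correspondence of conormal lines is a well-defined collineation of
real projective spaces. By the fundamental theorem of projective geometry it
comes from a linear isomorphism.

(ii) Let the submanifold be $Y=\{x_1=x_2=0\}$ in local coordinates, and let $u$
be a smooth function. Let $h_1,\dots,h_4$ be regular local equations for the
images of the four hypersurfaces
\[ x_1=0\;,\qquad x_2=0\;,\qquad x_1+x_2=0\;,\qquad x_1+ux_2=0\;. \]
By (i), $\tau(Y)=\{h_1=h_2=0\}$ is a submanifold, and along it we have
$dh_3=\alpha\,dh_1+\beta\,dh_2$ and $dh_4=\gamma\,dh_1+\delta\,dh_2$, with
$\alpha\beta\gamma\neq0$. Linear maps preserve cross-ratios, so
\begin{equation} \label{eq3}
u\circ\tau^{-1}=\frac{\alpha\delta}{\beta\gamma}\qquad\text{on }\tau(Y)\;.
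\end{equation}
Thus $\tau^{-1}$ is smooth on $\tau(Y)$. The same argument for $\Phi^{-1}$
shows that $\tau$ is smooth on $Y$.
\end{proof}

\begin{lemma} \label{lem10}
Every point of $M$ lies in the interior of arbitrarily small balls $D$ such
that $\tau$ is a local $C^1$-diffeomorphism at each point of $\partial D$.
\end{lemma}

\begin{proof}
Using small charts, we may regard $\tau$ as an open embedding of $\RR^n$ into
$\RR^n$, the given point being $0$. For $w\in C^\infty(S^{n-1})$ with
$|w|<1/2$, let $D_w$ be the ball $|x|\leq1+w(x/|x|)$, and let $d_w$ be the
signed distance to the compact hypersurface $\tau(\partial D_w)$. The function
$d_w$ depends continuously on $w$ in the uniform topology. Let $E_k$ be the set
of those $w$ for which the distributional derivatives of $d_w$ of order at most
three are bounded by $k$ on $\{|d_w|<1/k\}$. These sets are closed, and by
Lemma \ref{lem9} every $w$ lies in one of them. By Baire's theorem some $E_k$
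has an interior point $w_0$. By the Arzel\`a--Ascoli theorem, for $w$ near
$w_0$ the function $d_w$ depends continuously on $w$ in the $C^2$-topology, on
a fixed neighbourhood of $\tau(\partial D_{w_0})$. We put $D=D_{w_0}$.

Near a point of $\partial D$ choose new coordinates centred at that point,
where $x_1,\dots,x_{n-1}$ are coordinates on the sphere and
$x_n=|x|-1-w_0(x/|x|)$. If $h(x_1,\dots,x_{n-1})$ is a polynomial of degree at
most two with small coefficients, its graph agrees on a fixed neighbourhood of
$0$ with $\partial D_w$, for some $w$ near $w_0$ depending continuously on $h$.
So the image of this graph has a regular equation which depends continuously on
$h$ in the $C^2$-topology.

Fix a small $\eps>0$, and let $\xi=e_i+\theta e_n$, where $i<n$ and
$\theta\in\{0,\eps\}$. For $a$ near $0$ the curve
$\sigma(t)=\tau(a+t\xi)$ is smooth by Lemma \ref{lem9} (ii). Put
$h_0=a_n+\theta(x_i-a_i)$. The graphs of $h_0$ and of $h_0+\eps(x_j-a_j)$, for
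$j\neq i,n$, contain the line $a+t\xi$ and have independent conormals. Hence
$\sigma'(0)$ is annihilated by $n-1$ independent covectors which depend
continuously on $a$.

Now fix one such $j$, and consider the four graphs of
\[ h_0+\eps\lambda\,(x_j-a_j)\;,\qquad\lambda=0,\ 1,\ \tfrac12,\ x_i-a_i\;. \]
They form a configuration as in the proof of Lemma \ref{lem9} (ii), with
$u=t/(1-t)$ along our line. Extend $\alpha,\beta,\gamma,\delta$ to a
neighbourhood of $\tau(a)$ by projecting $dh_3$ and $dh_4$ orthogonally to the
span of $dh_1$ and $dh_2$. By \eqref{eq3}, the differential of
$\alpha\delta/\beta\gamma$ at $\tau(a)$ takes the value $1$ on $\sigma'(0)$,
and it depends continuously on $a$.

Thus $\partial_\xi\tau(a)=\sigma'(0)$ solves a non-singular linear system with
continuous coefficients, and so it is continuous. The vectors $\xi$ span
$\RR^n$, so $\tau$ is of class $C^1$ near $0$. Its differential is injective,
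because $\tau$ is an immersion on every embedded curve.
\end{proof}

It remains to understand what the singularities of $\tau$ can do to the smooth
structure. By a {\em cell} we mean a compact $n$-dimensional submanifold
$C\subset\RR^n$, together with a diffeomorphism $S^{n-1}\ra\partial C$. To
{\em insert} $C$ into a parametrized ball of a manifold is to remove the
interior of the ball and glue in $C$. The next lemma is Mazur's argument
\cite{Mazur}, in which we keep track of periodicity.

\begin{lemma} \label{lem11}
Let $H=D^{n-1}\times[0,\infty)$, and let $H^C$ be obtained by inserting a cell
$C$ into a ball in $\Int H$. There is a diffeomorphism $H\ra H^C$ which is the
identity near $\partial H$, and which commutes with the translation
$(z,t)\mapsto(z,t+1)$ for large $t$.
\end{lemma}

\begin{proof}
By the disc theorem \cite{Palais} we may assume that the ball is a small round
ball centred at $(0,1)$, with its standard parametrization; for this we may
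have to compose the parametrization of $\partial C$ with a reflection. Embed
$C$ affinely in the interior of a round ball $B$. Let $B^*$ be obtained from
$B$ by replacing $C$ with $D^n$, so that inserting $C$ into this copy of $D^n$
gives back $B$. Reflecting the embedding if necessary, we arrange that this
copy of $D^n$ is positively oriented.

Take two disjoint round balls in the interior of a finite cylinder. Replace the
first by $B^*$, and insert $C$ into the second. By the disc theorem the second
ball can be moved onto $D^n\subset B^*$. So the result is diffeomorphic to the
cylinder, by a map which is the identity near the boundary.

Form $H^\infty$ from $H$ by inserting $C$ at the heights $1,2,\dots$ and
placing $B^*$ at the heights $\frac32,\frac52,\dots\,$. Cancelling the pairs at
the heights $k$ and $k+\frac12$, in the same way for all $k$, gives
$H^\infty\cong H$. Cancelling the pairs at the heights $k+\frac12$ and $k+1$
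gives $H^\infty\cong H^C$. The composition has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
In dimension at most three, homeomorphic manifolds are diffeomorphic, and the
theorem follows from Lemma \ref{lem6}. So let $n=\dim M\geq4$.

Suppose first that the spectra are homeomorphic. Let $Z\subset M$ be the closed
set where $\tau$ is not a local $C^1$-diffeomorphism. By Lemma \ref{lem10},
there is a locally finite sequence of balls $B_i$ whose interiors cover $M$,
whose boundaries miss $Z$, and whose images lie in charts of $N$. The open sets
$U_i=\Int B_i-\bigcup_{j<i}B_j$ are disjoint and cover $Z$, and each
$Z\cap U_i$ is compact.

We use the following observation, in the manner of Bing \cite{Bing}. Let a
compact set $K$ be covered by the interiors of $k$ balls in an open set $U$,
whose boundaries miss $K$. Then $K$ is covered by the interiors of finitely
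many disjoint balls in $U$. Indeed, let $B$ be the first of the $k$ balls. By
induction the compact set $K-B$ is covered by the interiors of disjoint balls
$D_j\subset U$. Choose a diffeomorphism $\sigma$ of $U$ which fixes $K-B$ and
shrinks $B$ into a small ball missing all the $\partial D_j$. The balls
$\sigma^{-1}(D_j)$ still cover $K-B$. The ball $B$ is either inside one of
them, or disjoint from all of them and can then be added to the family.

By Lemma \ref{lem10} the observation applies to $Z\cap U_i\subset U_i$. Thus
$Z$ is covered by the interiors of a locally finite family of disjoint balls
$D_j$, and each $\tau(D_j)$ is a smooth submanifold with boundary in a chart.
The map $\tau$ is a $C^1$-diffeomorphism from $M-\bigcup\Int D_j$ onto
$N-\bigcup\Int\tau(D_j)$, and it can be approximated by a smooth diffeomorphism
of these manifolds with boundary \cite[Chapter 2]{Hirsch}. Hence $N$ is
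obtained from $M$ by inserting cells into the balls $D_j$.

Assume that $M$ is not compact. Exhaust the connected manifold
$M-\bigcup\Int D_j$ by compact sets, starting with the empty set, whose
complements have no relatively compact components. From each $\partial D_j$
draw a proper ray which avoids the largest of these sets disjoint from
$\partial D_j$. The rays form a locally finite family, and by general position
they can be made disjoint and smoothly embedded. Thickening each ball together
with its ray, we get a locally finite family of disjoint closed copies of $H$,
each containing one $D_j$. By Lemma \ref{lem11}, $N$ is diffeomorphic to $M$.
If $M$ is compact, we apply the same argument after removing a point outside
the balls, and obtain (ii).

For the converse we need only consider (ii). A diffeomorphism of the punctured
manifolds extends to a homeomorphism $M\ra N$, which takes a small ball about
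the puncture onto a cell in a chart. So $N$ is obtained from $M$ by inserting
one cell. Take a chart $\RR^n\subset M$ with origin $o$, and positive numbers
$a_1,\dots,a_n$ which are linearly independent over $\QQ$. Embed $H$ in the
chart by
\[ (z,t)\mapsto
   \bigl(e^{z_1-a_1t},\dots,e^{z_{n-1}-a_{n-1}t},e^{-a_nt}\bigr)\;, \]
and call the image the {\em horn}. By the disc theorem we may assume that the
cell is inserted inside the horn. Extending the map of Lemma \ref{lem11} by the
identity, we get a homeomorphism $\tau\!:M\ra N$ which is a diffeomorphism away
from $o$.

Near $o$ the two manifolds have the same coordinates, and
$\tau(x)=(x_1w_1,\dots,x_nw_n)$. Here $w_i=1$ outside the horn and near its
sides, while on the horn $\log w_i$ is a smooth function of $(z,t)$ which is
periodic in $t$. Hence $|\tau(x)|$ is comparable to $|x|$, and every derivative
of $\tau$ and of $\tau^{-1}$ is bounded by a power of $1/|x|$.

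Let $\mathcal{T}(M)$ be the ring of smooth functions on $M-\{o\}$ whose
derivatives of each order are bounded near $o$ by a power of $1/|x|$. Then
$\mm_o^\infty$ is an ideal both in $C^\infty(M)$ and in $\mathcal{T}(M)$, so the
two rings have the same localization at each of its elements. Contraction
therefore identifies the primes of the two rings which do not contain
$\mm_o^\infty$. Composition with $\tau$ is an isomorphism
$\mathcal{T}(N)\ra\mathcal{T}(M)$ which respects the ideals of flat functions.
It thus gives a bijection between the complements of $V(\mm_o^\infty)$ in
$\Spec C^\infty(M)$ and in $\Spec C^\infty(N)$. The two sets $V(\mm_o^\infty)$
are identified by the common coordinates. Together this defines a bijection
\[ \Phi\!:\Spec C^\infty(M)\ra\Spec C^\infty(N)\;. \]

Let $f\in C^\infty(N)$. If $f$ is flat at $o$, then so is $f\circ\tau$, and
$\Phi^{-1}(V(f))=V(f\circ\tau)$. Suppose that $f$ is not flat at $o$. By the
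choice of the $a_i$, its Taylor series has a unique non-zero term $cx^\alpha$
with least weight $\sum a_i\alpha_i$, and $f=cx^\alpha(1+o(1))$ on the horn.
Near $o$, put $u=(f\circ\tau)/f$ on the horn and $u=1$ outside it. This
function is smooth away from $o$ and lies between two positive constants, and
each of its derivatives is bounded by a power of $1/|x|$. Extend its germ to a
positive smooth function on $M-\{o\}$, which is then a unit of $\mathcal{T}(M)$.
The function $g=(f\circ\tau)/u$ agrees with $f$ near $o$, so
$g\in C^\infty(M)$. It has the same Taylor series at $o$ as $f$, and generates
the same ideal of $\mathcal{T}(M)$ as $f\circ\tau$. Hence
$\Phi^{-1}(V(f))=V(g)$.

This shows that $\Phi$ is continuous, and the same argument applies to
$\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
The subspace of closed points of $\Spec C^r(M)$ is $M$, which gives one
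implication. For the other, recall that homeomorphic compact smooth manifolds
of dimension different from four are bi-Lipschitz homeomorphic \cite{Sullivan}.
So it is enough to show that $\Spec C^r(M)$ is homeomorphic to the spectrum of
the algebra $\Lip(M)$ of Lipschitz functions. A spectrum is determined by its
ordered set of quasi-compact open subsets \cite{Hochster}, that is, by the
ordered set of radicals of finitely generated ideals.

In either algebra, $f$ lies in the radical of $(g_1,\dots,g_k)$ if and only if
$|f|^a\leq Cg$ for some $a$ and $C$, where $g=\sum g_i^2$. Necessity is clear.
Conversely, for large $j$ the function $f^j/g$ and its derivatives of order at
most $r$ (in the Lipschitz case, its gradient almost everywhere) are $O(f^2)$
on $\{f\neq0\}$. Its extension by zero therefore lies in the algebra.

It remains to find, for a Lipschitz function $g\geq0$, a $C^r$-function
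comparable to a power of $g$. Embed $M$ in a Euclidean space, and let $\Delta$
be the regularized distance to the graph of $g$ \cite[Chapter VI]{Stein}. It is
comparable to the distance, and satisfies
$\partial^\alpha\Delta=O(\Delta^{1-|\alpha|})$ off the graph. Then
$\Delta(x,0)^{r+1}$ is of class $C^r$ and is comparable to $g(x)^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
We use the following standard facts; see \cite[Chapter VIII]{ABR}. The manifold
$M$ embeds analytically in a Euclidean space. The ring $C^\omega(M)$ is
Noetherian, and its maximal ideals are the ideals of points. Its localization
$O_x$ at a point $x$ is an excellent regular local ring, whose completion is
the ring of formal power series at $x$. A homeomorphism $\Phi$ of the spectra
thus gives a bijection $\tau\!:M\ra N$ and homeomorphisms
$\Spec O_x\ra\Spec O_{\tau(x)}$. As before, Lemma \ref{lem5} shows that regular
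parameters correspond to regular parameters, and that their differentials
correspond, up to scalars, under a linear isomorphism.

Take $y=\tau(x)$, a function $u\in C^\omega(M)$, and functions
$h_1,h_2\in C^\omega(N)$ vanishing at $y$ with independent differentials there.
Choose $f_1,f_2\in C^\omega(M)$ which generate the corresponding primes of
$O_x$. Put $f_3=f_1+f_2$ and $f_4=f_1+uf_2$, and choose
$h_3,h_4\in C^\omega(N)$ corresponding to these. As the spectra are Noetherian,
$\Phi(V(f_i))$ and $V(h_i)$ agree on a Zariski open neighbourhood of $y$. We
shrink this neighbourhood so that the $dh_i$ do not vanish on it, and $df_1$,
$df_2$ are independent on its preimage. Then formula \eqref{eq3} holds at all
its points where $h_1=h_2=0$. Hence $u\circ\tau^{-1}$ is analytic on
$\{h_1=h_2=0\}$ near $y$.

In a chart of $N$ given by global analytic functions, it follows that
$u\circ\tau^{-1}$ is analytic on every affine $2$-plane. By the theorem of
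Bochnak and Siciak \cite{BS}, which assumes no continuity, a function with this
property is analytic. So $\tau^{-1}$ is analytic, and likewise so is $\tau$.

To see that $\tau$ induces $\Phi$, we may now assume that $M=N$ and that $\tau$
is the identity. Work in $\Spec O_x$. A prime generated by a regular parameter
$f$ is determined by the real zeros of $f$ near $x$, so $\Phi$ fixes it. For an
irreducible element $g$, the map $\Phi$ then preserves
$V(f,g)=V(f)\cap V(f+g^2)$. Writing $\Phi(V(g))=V(g')$, we get
$V(f,g)=V(f,g,g')$ for every regular parameter $f$. If $(g')\neq(g)$, the right
side has codimension three for suitable $f$, which is absurd. So $\Phi$
preserves every set $V(g)$, and is the identity on $\Spec O_x$. These subspaces
cover the spectrum. Finally, $\tau$ is unique because it is the restriction of
$\Phi$ to the closed points.
\end{proof}

\Rem
No countability assumption enters Lemmas \ref{lem6}--\ref{lem10}. For arbitrary
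Hausdorff manifolds of dimension at least four, a homeomorphism of the spectra
therefore restricts to a homeomorphism of the manifolds which is a
$C^1$-diffeomorphism outside a closed totally disconnected set.

The proof of Theorem \ref{theo1} also shows that the spectrum determines every
compact connected $4$-manifold up to diffeomorphism if and only if the smooth
Schoenflies conjecture holds, that is, every cell in $\RR^4$ is diffeomorphic
to a ball. Indeed, in that case inserting a cell changes nothing, by Cerf's
theorem \cite{Cerf}. Conversely, inserting into $S^4$ a cell which is not a
ball gives a manifold with the same spectrum as $S^4$, and by the disc theorem
this manifold is not diffeomorphic to $S^4$.

\end{document}
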